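\documentclass[10pt,a4paper,leqno]{article}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\CC}{\mathbb{C}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cU}{\mathcal{U}}
\newcommand{\cY}{\mathcal{Y}}
\newcommand{\fg}{\mathfrak{g}}
\newcommand{\fu}{\mathfrak{u}}
\newcommand{\tY}{\widetilde{Y}}
\DeclareMathOperator{\im}{im}
\DeclareMathOperator{\td}{td}

\title{Hyper-K\"ahler zero loci in rational homogeneous varieties of arbitrary Picard rank}
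\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider zero loci of general sections of completely reducible, globally generated homogeneous bundles on a rational homogeneous variety of any Lie type and any Picard rank. We prove that a hyper-K\"ahler component of such a locus is a $K3$ surface or a fourfold, and that in the second case $b_3=0$ and $b_2\in\{6,23\}$. Hence, among the known deformation types of dimension at least four, $K3^{[2]}$ is the only one that occurs. The proof is an induction on the singular loci of the simplest degenerations.
\end{abstract}
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

Homogeneous bundles provide some of the few explicit descriptions of hyper-K\"ahler manifolds. Mukai used them for $K3$ surfaces of small genus. In dimension four they give two locally complete families: the zero loci $X_1$ of $S^3\cU^*$ on $Gr(2,6)$, due to Beauville and Donagi (\cite{BD}), and the zero loci $X_2$ of $\Lambda^3\cU^*$ on $Gr(6,10)$, due to Debarre and Voisin (\cite{DV}).

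Benedetti showed that completely reducible bundles on ordinary, symplectic and orthogonal Grassmannians give no other hyper-K\"ahler fourfolds (\cite{Ben}). Lee and Park extended this to the exceptional varieties of Picard rank one (\cite{LP}). Both works list all fourfolds with trivial canonical bundle and test them one at a time. On ordinary Grassmannians such a list is finite in every fixed dimension (\cite{IIM}).

These results say nothing about products of Grassmannians, as Fatighenti points out in \cite[Section 5]{Fat}, and there new examples do appear. Iliev and Manivel proved that the zero locus of $\cU^*\boxtimes\cU^*\boxtimes\cU^*$ on $Gr(2,4)^3$ is the Hilbert square of a determinantal quartic (\cite{IM}); see \cite{RRS} for related models in genus $7$ and $8$. One could therefore hope to reach higher dimensions, or generalized Kummer varieties, by raising the Picard rank. We show that this is impossible.

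\begin{theorem}\label{main}
Let $X=G/P$ be any projective rational homogeneous variety, and let $\cF$ be a homogeneous, completely reducible, globally generated vector bundle on $X$. Let $Y$ be a connected component of the zero locus of a general section of $\cF$. If $Y$ is hyper-K\"ahler of dimension at least four, then
\[
\dim Y=4,\qquad b_3(Y)=0,\qquad b_2(Y)\in\{6,23\}.
\]
\end{theorem}

The group $G$ need not be simple, $P$ need not be maximal, and we do not assume $\det\cF=K_X^{-1}$. Generalized Kummer fourfolds have $b_3=8$, so we obtain:

\begin{corollary}
Among the deformation types $K3^{[n]}$, $Kum_n$ $(n\geq2)$, $OG6$ and $OG10$, the only one that occurs in Theorem \ref{main} is $K3^{[2]}$.
\end{corollary}

According to a recent preprint of Fu, Wang and Zheng (\cite{FWZ}), every hyper-K\"ahler fourfold with $b_2=23$ is of type $K3^{[2]}$. Thus $Y$ is of type $K3^{[2]}$ unless $(b_2,b_3)=(6,0)$. We have not been able to exclude this last pair, which is realized by no known hyper-K\"ahler fourfold. It would be ruled out by the classification of fourfolds with $b_2\geq5$ whose announcement is reported in \cite{FWZ}. Our proofs use neither of these two statements. We also do not list the families of type $K3^{[2]}$ that occur.

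The method is suggested by the two classical examples. Along a divisor in the space of sections, $X_1$ and $X_2$ become singular along a $K3$ surface, of degree $6$ and $22$ respectively (\cite{Has}, \cite{DV}), and these surfaces are again zero loci in Grassmannians. In Section \ref{secdeg} we prove that this is a general fact: in codimension one, every degeneration is transversally an ordinary double point along a general zero locus in a smaller homogeneous variety. Section \ref{secfour} applies this to fourfolds, where the main step is a monodromy argument modulo $3$. Section \ref{sechigh} reduces all higher dimensions to dimension six and excludes it. Our use of divisibility in the Hitchin--Sawon formula is in the spirit of \cite{Guan} and \cite{DHMV}.

\section{Preliminaries}

We work over $\CC$. Cohomology has rational coefficients unless otherwise stated.

\subsection{Homogeneous bundles and their zero loci}

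Let $X=G/P$ with $G$ semisimple and simply connected. For $x\in X$, let $U_x$ be the unipotent radical of the stabilizer of $x$. A homogeneous bundle $\cF$ is completely reducible exactly when $U_x$ acts trivially on $\cF_x$. Suppose that $\cF$ is also globally generated, and put $V=H^0(X,\cF)$. By the Borel--Weil theorem, taking sections matches irreducible globally generated bundles with irreducible $G$-modules, and
\begin{equation}\label{eqinv}
\cF_x^*=(V^*)^{U_x}\subset V^*.
\end{equation}
In particular, no proper $G$-submodule of $V$ generates $\cF$.

\begin{definition}
Such a pair $(X,\cF)$ is a \emph{model} if the zero locus $Y_s$ of a general $s\in V$ is not empty. We then call $Y_s$ a \emph{general zero locus}. It is smooth, and it may be disconnected.
\end{definition}

The variety $Z=\{(x,s): s(x)=0\}$ is a vector bundle over $X$, and the projection $\pi:Z\to V$ is projective and surjective. Let $V^\circ$ be the set of its regular values. An irreducible hypersurface contained in $V\setminus V^\circ$ will be called a \emph{discriminant}; it is a $G$-stable cone. Let $\Gamma$ be the monodromy group, the image of $\pi_1(V^\circ)$ acting on $H^*(Y_s)$. It has the following properties.
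\begin{itemize}
\item[(Z1)] $\Gamma$ is generated by the conjugates of the local monodromies around the discriminants. It permutes the components of $Y_s$ transitively, because $Z$ is irreducible.
\item[(Z2)] $H^*(Y_s)$ is a semisimple $\Gamma$-module, and its invariant part is the image of $H^*(X)$. In particular, no nonzero class of degree one or of type $(2,0)$ is invariant.
\end{itemize}
Property (Z2) is \cite[4.1.1, 4.2.6]{Del}, applied to the closure of $Z$ in $X\times\PP(V\oplus\CC)$, which is a projective bundle over $X$.

\subsection{Hyper-K\"ahler manifolds}

A compact K\"ahler manifold $Y$ of dimension $2n$ is hyper-K\"ahler if it is simply connected and $H^{2,0}(Y)$ is spanned by a symplectic form. In a smooth proper family of K\"ahler manifolds over a connected base, if one fibre is hyper-K\"ahler then all are (\cite{Bea}). We will use the following facts.
\begin{itemize}
\item[(H1)] There is a monodromy invariant quadratic form $q$ on $H^2(Y)$, of signature $(3,b_2-3)$, such that $\int\gamma\,\alpha^{2n-2k}=C(\gamma)q(\alpha)^{n-k}$ for all $\alpha\in H^2(Y)$ and every polynomial $\gamma\in H^{4k}(Y)$ in the Chern classes. One has $C(1)>0$ (\cite[Section 23]{Huy}).
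\item[(H2)] The map $S^kH^2(Y)\to H^{2k}(Y)$ is injective for $k\leq n$. Every class $\alpha$ with $q(\alpha)\neq0$ has the hard Lefschetz property (\cite{Ver}, \cite{LL}).
\item[(H3)] For some constant $\lambda$, one has $\int\td^{1/2}\exp(\alpha)=(1+\lambda q(\alpha))^n\int\td^{1/2}$ (\cite{HS}, \cite{NW}), where
\[
\td^{1/2}=1+\frac{c_2}{24}+\frac{7c_2^2-4c_4}{5760}+\frac{31c_2^3-44c_2c_4+16c_6}{967680}+\cdots
\]
\end{itemize}
For a fourfold, $b_4=46+10b_2-b_3$ (\cite{Sal}), and $\int(3c_2^2-c_4)=2160$ because $\chi(\cO_Y)=3$. With these two relations, (H3) becomes
\begin{equation}\label{eqHS}
3\Big(\int c_2\alpha^2\Big)^2=(992-4b_2+b_3)\int\alpha^4 .
\end{equation}

\section{Degenerations of zero loci}\label{secdeg}

Fix a model $(X,\cF)$. Let $\kappa$ be the natural map from the total space of $\cF^*$ to $V^*$, a collapsing in the sense of Kempf (\cite{Kem}). Its scheme-theoretic fibres are
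\[
X_\xi=\{x\in X:\ \xi\in\cF_x^*\}.
\]
Let $\Delta$ be a discriminant, $s\in\Delta$ a general point, and $\xi\in V^*$ an equation of $T_s\Delta$. Choose $s_1\in V$ with $\langle\xi,s_1\rangle=1$. Let $g:\cY\to D$ be the family of the zero loci $Y_t:=Y_{s+ts_1}$ over a small disc.

\begin{theorem}\label{thmdeg}
\begin{itemize}
\item[(i)] $\cY$ is smooth, and the critical locus of $g$ is $\Sigma=Y_0\cap X_\xi$.
\item[(ii)] $\Sigma$ is a general zero locus of a model $(X_\xi,\cF_\xi)$. More precisely, $s$ is a general point of a linear subspace $L\subset\Delta$ along which $\xi$ is constant, and restriction maps $L$ onto $H^0(X_\xi,\cF_\xi)$. Moreover $\dim X_\xi<\dim X$, and $H^*(X)\to H^*(X_\xi)$ is surjective.
\item[(iii)] The Hessian of $g$ is nondegenerate on the normal bundle $\cN$ of $\Sigma$ in $\cY$, and $\det\cN$ is trivial.
\end{itemize}
\end{theorem}

We call $\delta=\operatorname{rank}\cN-1$ the \emph{type} of $\Delta$. Since $\pi^{-1}(\Delta)$ is a divisor in $Z$, the fibre $Y_0$ has the expected dimension. So $\delta\geq0$ is the codimension of $\Sigma$ in $Y_0$.

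\subsection{The singular locus}

\begin{lemma}\label{lemfibre}
Let $\xi\in V^*$ be any nonzero vector with $X_\xi\neq\emptyset$. Then the scheme $X_\xi$ is smooth, and it is homogeneous under a connected semisimple subgroup $M\subset G$ fixing $\xi$. The $M$-homogeneous bundle $\cF|_{X_\xi}$ is completely reducible, and $H^*(X)\to H^*(X_\xi)$ is surjective.
\end{lemma}

\begin{proof}
Decompose $V^*$ into irreducible modules. Let $\eta$ be the Cartan product of the nonzero components of $\xi$; it lies in an irreducible module $W$. This product is computed in the factorial ring $\CC[G]$, so a connected unipotent group fixes $\eta$ if and only if it fixes every factor. By (\ref{eqinv}), $X_\xi=\{x:\eta\in W^{U_x}\}$ as a set.

Call \emph{face subspace} the sum of the weight spaces of $W$, for some maximal torus, whose weights lie on a given face of the weight polytope. Each $W^{U_x}$ is a face subspace. The stabilizer of a face subspace is parabolic, and any maximal torus of this stabilizer can be used to describe it. Two parabolic subgroups share a maximal torus, so a nonzero intersection of face subspaces is a face subspace. Hence $C=\bigcap_{x\in X_\xi}W^{U_x}$ is one, and $X_\xi=\{x:C\subset W^{U_x}\}$ is stable under the parabolic subgroup $R=\operatorname{Stab}(C)$.

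Fix a maximal torus of $R$ and a point $\mu$ in the relative interior of the face defining $C$. The torus-fixed points $x\in X$ correspond to the elements $h_x$ of one Weyl orbit of cocharacters, and $W^{U_x}$ is given by the face where $h_x$ is maximal. This maximum does not depend on $x$. So the fixed points in $X_\xi$ are those for which $\langle\mu,h_x\rangle$ is largest. They form one orbit under the stabilizer of $\mu$ in the Weyl group. This stabilizer preserves the face, and so is represented in $R$. Every $R$-orbit contains a fixed point, hence $X_\xi$ is a single closed $R$-orbit. It is thus a closed union of Bruhat cells, which gives the surjectivity in cohomology.

The radical of $R$ acts trivially on $X_\xi$. Let $M$ be the product of those simple factors of a Levi subgroup of $R$ which act nontrivially. For $x\in X_\xi$, the stabilizer of $x$ in $M$ has unipotent radical $U_x\cap M$. This group fixes $\xi$ and acts trivially on $\cF_x$, and its conjugates generate $M$. So $M$ fixes $\xi$ and $\cF|_{X_\xi}$ is completely reducible.

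Finally, identify $T_xX$ with an opposite nilradical $\fu^-$. A vector $v\in\fu^-$ is tangent to the scheme $X_\xi$ if and only if $v\xi\in\cF_x^*$. Since $\fu^-V^*\cap\cF_x^*=0$, this means $v\xi=0$. Then $\exp(v)x\in X_\xi$. So the dimension of $X_\xi$ equals that of its Zariski tangent space.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmdeg}]
(i) At $(x,s)\in Z$, the annihilator of $\im d\pi$ is $\{\eta\in\cF_x^*:\eta\circ ds_x=0\}$. By generic smoothness, applied to a stratification of the critical locus of $\pi$, the image of $d\pi$ contains $T_s\Delta$ at every point over $s$. So $\cY$ is smooth. At a critical point the annihilator is $\CC\xi$, whence $x\in X_\xi$. Conversely, if $x\in Y_0\cap X_\xi$, then $\xi\circ ds_x=0$ because $\fg s\subset T_s\Delta$.

(ii) Let $S\subset V^*$ be the cone dual to $\Delta$. By biduality, $\xi$ is a general point of $S$ and $s$ is a general point of $L=(T_\xi S)^\perp$. Since $\Delta$ is a hypersurface, the Hessian of the function $s|_S$ at $\xi$ has kernel exactly $\CC\xi$ (\cite[Chapter 1]{GKZ}).

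The space $L$ is an $M$-module, so it generates an $M$-homogeneous subbundle $\cF_\xi\subset\cF|_{X_\xi}$, with
\[
\cF_{\xi,x}^*=\cF_x^*/(\cF_x^*\cap T_\xi S).
\]
This subbundle is completely reducible by Lemma \ref{lemfibre}, so $L$ maps onto its space of sections. Thus $\Sigma$ is a general zero locus, and $ds_x:T_xX_\xi\to\cF_{\xi,x}$ is onto for $x\in\Sigma$. If $X_\xi=X$, every section with a zero would be annihilated by $\xi$, which is false for a model.

(iii) Let $x\in\Sigma$. The function $s\circ\kappa$ has a critical point at $(x,\xi)$. Let $T$ be the tangent space there. In a local trivialization of $\cF$, the Hessian on $T$ is
\[
b\big((v,\eta),(v',\eta')\big)=\langle\xi,d^2s(v,v')\rangle+\langle\eta,ds(v')\rangle+\langle\eta',ds(v)\rangle .
\]
By generic flatness and Lemma \ref{lemfibre}, the map $\kappa^{-1}(S)\to S$ is smooth along $X_\xi$. Let $T'=d\kappa^{-1}(T_\xi S)$ be the tangent space of $\kappa^{-1}(S)$. We have $d\kappa(T)=\cF_x^*+\fg\xi$ and $\fg\xi\subset T_\xi S$, so $T=T'+\cF_x^*$. On $T'$, the form $b$ is the pull-back of the Hessian of $s|_S$, so its kernel there is $T_xX_\xi\oplus\CC\xi$.

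Let $u\in\ker b$. Pairing $u$ with $T_xX_\xi$, and using the surjectivity of $ds_x$ onto $\cF_{\xi,x}$, gives $u\in T'$. Pairing with $T'$ then gives $u\in T_xX_\xi\oplus\CC\xi$. Pairing with $\cF_x^*$ finally shows that $u$ projects into $T_x\Sigma$.

Now $T_x\cY=\ker ds_x$, and the Hessian of $g$ is the restriction of $-\langle\xi,d^2s\rangle$. If $v$ lies in its kernel, then $(v,\eta)\in\ker b$ for some $\eta$, so $v\in T_x\Sigma$. This proves nondegeneracy.

The inclusions $\fg\xi\subset T_\xi S\subset\cF_x^*+\fg\xi$ identify the normal space $(\fg\xi+\cF_x^*)/\cF_x^*$ of $X_\xi$ with $T_\xi S/(\cF_x^*\cap T_\xi S)$. We therefore have two exact sequences on $\Sigma$:
\begin{gather*}
0\to(\cF/\cF_\xi)^*\to T_\xi S\otimes\cO\to \cN_{X_\xi/X}\to0,\\
0\to\cN\to \cN_{X_\xi/X}\xrightarrow{ds}\cF/\cF_\xi\xrightarrow{\ \xi\ }\cO\to0 .
\end{gather*}
Taking determinants gives $\det\cN\cong\cO$.
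\end{proof}

\subsection{Monodromy}\label{ssmon}

Let $\tau$ be the monodromy of $g$. By (iii), the structure group of $\cN$ reduces to $SO(\delta+1)$. So $Y_0$ is obtained from $Y_t$ by collapsing an \emph{oriented} bundle of $\delta$-spheres over $\Sigma$. In the resulting exact sequence
\[
H^k(Y_0)\to H^k(Y_t)\to H^{k-\delta}(\Sigma)\to H^{k+1}(Y_0),
\]
$\tau$ acts trivially on $H^*(Y_0)$ and by $(-1)^{\delta+1}$ on $H^*(\Sigma)$. Hence $\tau$ is trivial on $H^k$ for $k<\delta$, and $(\tau-1)^2=0$ if $\delta$ is odd. If $\delta$ is even, $\tau$ is an involution with eigenspaces
\begin{equation}\label{eqeigen}
H^k(Y_t)^+=H^k(Y_0),\qquad H^k(Y_t)^-\cong H^{k-\delta}(\Sigma).
\end{equation}
By (Z1), a general zero locus is thus disconnected if and only if there is a discriminant of type $0$.

Let $L^\circ\subset L$ be a small dense open subset. Translation by $ts_1$ pushes loops of $L^\circ$ into $V^\circ$. So $\pi_1(L^\circ)$ acts on $H^*(Y_t)$ through $\Gamma$ and commutes with $\tau$, and the maps
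\begin{equation}\label{eqequiv}
H^*(Y_t)\longleftarrow H^*(Y_0)\longrightarrow H^*(\Sigma)
\end{equation}
are equivariant. By (ii), $\pi_1(L^\circ)$ acts on $H^*(\Sigma)$ through the whole monodromy group $\Gamma_\Sigma$ of the model $(X_\xi,\cF_\xi)$.

\begin{lemma}\label{lemconn}
A component $Y$ of a general zero locus is deformation equivalent, through projective manifolds, to a connected general zero locus $Y'$. One can arrange that every monodromy operator of $Y'$ is induced by an element of $\Gamma$ preserving $Y$.
\end{lemma}

\begin{proof}
If the zero locus is disconnected, choose a discriminant of type $0$ and a component $\Sigma'$ of $\Sigma$. By (iii), $g=z^2$ near $\Sigma'$, where $z$ is a proper submersion with central fibre $\Sigma'$. The fibres $z=\pm\sqrt t$ are two components of $Y_t$, exchanged by $\tau$. A loop in $L^\circ$ preserving $\Sigma'$ preserves each of them, after composing with $\tau$ if necessary. We conclude by (Z1) and induction on $\dim X$.
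\end{proof}

\begin{lemma}\label{lemvol}
Suppose that $Y_t$ is connected with trivial canonical bundle for $t\neq0$, and that $\delta\geq2$ is even. Then $K_\cY$ is trivial, and $\tau$ does not fix the class of a holomorphic volume form of $Y_t$ for small $t\neq0$.
\end{lemma}

\begin{proof}
The fibre $Y_0$ is normal and connected, hence irreducible, so $K_\cY$ is trivial. A generator gives volume forms $\theta_t$ on $Y_t$. Dilate the directions normal to $\Sigma$ by $t^{-1/2}$. Then $Y_t$ converges near $\Sigma$ to the bundle of smooth affine quadrics in $\cN$ defined by the Hessian. The integral of $t^{(1-\delta)/2}\theta_t$ along the vanishing spheres converges to a holomorphic volume form on $\Sigma$. So $\theta_t$ has nonzero image in $H^*(\Sigma,\CC)$.
\end{proof}

Suppose now that $\delta=2$. The blow-up $\tY$ of $Y_0$ along $\Sigma$ is a crepant resolution, whose exceptional divisor is a $\PP^1$-bundle $p:E\to\Sigma$. It is a smooth deformation of $Y_t$. To see this, make the base change $t=u^2$ and blow up $\Sigma$. The exceptional divisor is a bundle of smooth quadric surfaces, whose two rulings are globally distinguished by (iii). Contracting one ruling (\cite{FN}) gives a smooth family with central fibre $\tY$.

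We identify $H^*(Y_t)$ with $H^*(\tY)$. The classes of the components of $E$ are independent and orthogonal to the classes of complementary degree coming from $Y_0$. By (\ref{eqeigen}), they form a basis of $H^2(Y_t)^-$.

\subsection{The hyper-K\"ahler case}

\begin{proposition}\label{prophk}
Let $Y$ be a general zero locus which is hyper-K\"ahler of dimension $2n\geq4$.
\begin{itemize}
\item[(a)] Every discriminant has odd type or type $2$, and at least one has type $2$. For odd type, $\tau$ is trivial on $H^2(Y)$.
\item[(b)] For type $2$, the manifold $\Sigma$ is connected and carries a symplectic form $\sigma_\Sigma$. On $H^2(Y_t)$, $\tau$ is the reflection in $e=[E]$, and it does not fix the class of the symplectic form.
\item[(c)] For type $2$, the space $H=e^\perp=H^2(Y_0)$ embeds in $H^2(\Sigma)$, and
\begin{equation}\label{eqfuj}
\int_\Sigma\alpha^{2n-2}=c\,q(\alpha)^{n-1}\qquad(\alpha\in H)
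\end{equation}
with $c\neq0$. The group $\Gamma_\Sigma$ preserves $H$ and $q|_H$. Moreover $H$ contains the image of $H^2(X_\xi)$, and $\sigma_\Sigma\in H\otimes\CC$.
\end{itemize}
\end{proposition}

\begin{proof}
(a) For odd type we argue as in \cite{KLSV}. The operator $N=\tau-1=\log\tau$ is a derivation with $N^2=0$. So $2(N\alpha)^2=N^2(\alpha^2)=0$ for $\alpha\in H^2(Y)$, and $N\alpha=0$ by (H2). Type $0$ is excluded by connectedness. For even $\delta\geq4$, $\tau$ would fix the symplectic form and its $n$-th power, against Lemma \ref{lemvol}. Type $2$ occurs by (Z1) and (Z2).

(b) Two components of $E$ would give nonzero classes with zero product, against (H2). So $\Sigma$ is connected and $\tau$ is the reflection in $e$; in particular $q(e)\neq0$. The manifold $\tY$ is hyper-K\"ahler. Its symplectic form has rank $2n-2$ everywhere on $E$, and so descends to a symplectic form on $\Sigma$. The last claim follows from Lemma \ref{lemvol}.

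(c) The class $e$ has degree $-2$ on the fibres of $p$, so $\int_{\tY}e^2\alpha^{2n-2}=-2\int_\Sigma\alpha^{2n-2}$. By (H1) this gives (\ref{eqfuj}), and injectivity follows because $q|_H$ is nondegenerate. The statement on $\Gamma_\Sigma$ follows from (\ref{eqequiv}), and the one on $X_\xi$ from Theorem \ref{thmdeg}(ii). The symplectic form of $\tY$ is orthogonal to the algebraic class $e$.
\end{proof}

For type $2$, the normal bundle of $E$ is $K_{E/\Sigma}$. Hence there is a class $w\in H^4(\Sigma)$ with
\begin{equation}\label{eqchern}
e^2|_E=-p^*w,\qquad c_2(\tY)|_E=p^*\big(c_2(\Sigma)+w\big).
\end{equation}

\section{Fourfolds in rational homogeneous varieties}\label{secfour}

\begin{theorem}\label{thmfour}
Let $Y$ be a general zero locus which is a hyper-K\"ahler fourfold. Then $b_3(Y)=0$ and $b_2(Y)\in\{6,23\}$.
\end{theorem}

Fix a discriminant of type $2$. By Proposition \ref{prophk}, $\Sigma$ is a $K3$ surface or an abelian surface. We first compute the Betti numbers of $Y$ in both cases, and then exclude the second.

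\subsection{Betti numbers}

\begin{lemma}\label{lembetti}
If $\Sigma$ is a $K3$ surface, then $b_3(Y)=0$ and $b_2(Y)\in\{6,23\}$. If $\Sigma$ is abelian, then $b_3(Y)=8$, $b_2(Y)=7$ and $\int e^4=324$.
\end{lemma}

\begin{proof}
By (H2), multiplication by $e$ maps $H^3(Y)^+$ isomorphically onto $H^5(Y)^-$. So (\ref{eqeigen}) gives $b_3(Y)=b_1(\Sigma)+b_3(\Sigma)$. Also $3\leq b_2(Y)\leq b_2(\Sigma)+1$. Let $y=\int e^4$, a positive integer. By (\ref{eqchern}), $\int c_2e^2=-2\int_\Sigma c_2-y$. We substitute these values in (\ref{eqHS}).

If $\Sigma$ is a $K3$ surface, we get
\[
3y+\frac{6912}{y}=704-4b_2(Y)\in[612,692].
\]
So $y$ divides $6912=2^8\cdot3^3$. The divisors satisfying the bounds are $12$ and $192$, which give $b_2=23$, and $216$, which gives $b_2=6$.

If $\Sigma$ is abelian, we get $3y=1000-4b_2(Y)$, so $b_2(Y)$ is $4$ or $7$. Only discriminants of type $1$ can act nontrivially on $H^*(\Sigma)=\Lambda^*H^1(\Sigma)$, so $\Gamma_\Sigma$ is generated by unipotent elements. If $b_2(Y)=4$, then $H\otimes\CC$ is spanned by $\sigma_\Sigma$, its conjugate and an ample class, so $H$ is positive definite. Then $\Gamma_\Sigma$ acts trivially on $H$, against (Z2).
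\end{proof}

\subsection{$K3$ versus abelian}

We say that a group acting on a rational vector space and preserving a lattice is \emph{$3$-unipotent} if all its elements are unipotent modulo $3$. This depends only on characteristic polynomials, so it passes to subquotients.

\begin{lemma}\label{lemlevel}
If $\Sigma$ is abelian, then $\Gamma_\Sigma$ is $3$-unipotent on $H^1(\Sigma)$.
\end{lemma}

\begin{proof}
\emph{Step 1.} Let $Q=S^2H^2(Y)\subset H^4(Y)$. Its orthogonal $Q^\perp$ is primitive of type $(2,2)$, hence definite. So the unipotent monodromies of odd type are trivial on $Q^\perp$. As $b_3(Y)=8$, every discriminant of type $2$ has an abelian singular locus. For such a discriminant $H^4(Y)^-$ has dimension $6$, so it equals $e\cdot e^\perp\subset Q$. Thus $\Gamma$ acts trivially on $Q^\perp$.

Let $\Lambda$ be the lattice of integral classes in $Q$. The intersection form on $H^4(Y,\ZZ)$ modulo torsion is unimodular. So $\Lambda^\vee/\Lambda$ is equivariantly isomorphic to the discriminant group of the lattice of integral classes in $Q^\perp$, and $\Gamma$ acts trivially on it.

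Localize at $3$. Let $K\subset\Gamma$ be a subgroup, and $\Lambda'\subset Q$ a $K$-stable lattice on which the form is integral. We claim:
\begin{itemize}
\item[$(*)$] every self-dual simple $\FF_3[K]$-module of dimension $>1$ has even multiplicity as a composition factor of $\Lambda'^\vee/\Lambda'$.
\end{itemize}
Indeed, put $\Lambda''=\Lambda\cap\Lambda'$. In the chain $\Lambda''\subset\Lambda'\subset\Lambda'^\vee\subset\Lambda''^\vee$, the first and last quotients are dual. So the parity is the same for $\Lambda'$ and $\Lambda''$, and likewise for $\Lambda''$ and $\Lambda$.

\emph{Step 2.} Let $K$ be contained in the image of $\pi_1(L^\circ)$, so that it preserves $\pm e$. We have $H=H^2(\Sigma)$ by dimension. Scale $q$ so that $q|_H$ is the intersection form $(\ ,\ )$ of $\Sigma$. By (H1),
\[
\int\alpha_1\alpha_2\alpha_3\alpha_4=a\big[(\alpha_1,\alpha_2)(\alpha_3,\alpha_4)+(\alpha_1,\alpha_3)(\alpha_2,\alpha_4)+(\alpha_1,\alpha_4)(\alpha_2,\alpha_3)\big]
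\]
for some $a$. The relations $\int e^2\alpha^2=-2q(\alpha)$ for $\alpha\in H$ and $\int e^4=324$ give $aq(e)=-2$ and $3aq(e)^2=324$. So $a=1/27$.

The space $Q$ is the $K$-stable orthogonal sum of $S^2H$, $eH$ and a line. Let $I=H^2(\Sigma,\ZZ_{(3)})$. The lattice $eI$ is unimodular. In an orthogonal basis of $I$, the bracket above defines a form on $S^2I$ whose determinant is a unit times $2^5\cdot8$, so this form is unimodular too. The intersection form on the lattice $9\cdot S^2I$ is therefore $3$ times a unimodular form, and its discriminant group is $S^2(I/3I)$. Hence the parity statement $(*)$ holds for the module $S^2\Lambda^2H^1(\Sigma,\FF_3)$.

\emph{Step 3.} Consider a discriminant of type $1$ for $\Sigma$, and the logarithm $N$ of its monodromy. For $\alpha,\beta\in H^1(\Sigma)$ we have $2N\alpha\wedge N\beta=N^2(\alpha\wedge\beta)=0$, so $N$ has rank at most one on $H^1$. The image of $\Gamma_\Sigma$ in $GL(H^1(\Sigma,\FF_3))$ is thus generated by its transvections $\gamma_i=1+v_i\otimes f_i$.

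Draw an arrow $\gamma_i\to\gamma_j$ when $f_i(v_j)\neq0$. If there is no oriented cycle, all long products of the $\gamma_i-1$ vanish, and the group is unipotent. Otherwise take a shortest cycle $\gamma_1\to\dots\to\gamma_k\to\gamma_1$. If $k\geq3$, minimality gives $f_2(v_1)=f_k(v_2)=0$. Then
\[
\gamma_1\gamma_2\gamma_1^{-1}=1+(v_2+f_1(v_2)v_1)\otimes f_2
\]
can replace $\gamma_1$ and $\gamma_2$, which shortens the cycle. So $k=2$.

Now $\gamma_1$ and $\gamma_2$ generate $SL_2(\FF_3)$, and $H^1(\Sigma,\FF_3)=W\oplus\mathbf 1^{\oplus2}$ with $W$ the standard module. Hence
\[
S^2\Lambda^2H^1(\Sigma,\FF_3)=S^2(W^{\oplus2}\oplus\mathbf 1^{\oplus2})=(S^2W)^{\oplus3}\oplus W^{\oplus4}\oplus\mathbf 1^{\oplus4}.
\]
The module $S^2W$ is simple and self-dual, and it has multiplicity $3$. This contradicts Step 2, for $K$ generated by lifts of $\gamma_1$ and $\gamma_2$.
\end{proof}

\begin{lemma}\label{lemnolevel}
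If a general zero locus $A$ is a curve of genus one or an abelian surface, its monodromy group is not $3$-unipotent on $H^1(A)$.
\end{lemma}

\begin{proof}
By (Z1) and (Z2), there is a discriminant of type $1$ with $N=\tau-1\neq0$ on $H^1(A)$. For any such discriminant, $N$ has rank one on $H^1$, as in Step 3 above. The special fibre $A_0$ has normal crossings along its smooth double locus $C$. By Theorem \ref{thmdeg}(iii), the two branches along each component of $C$ are globally distinguished.

Let $\cG$ be the dual graph of $A_0$. By the theory of limit mixed Hodge structures (\cite{Ste}), $H^1(A_0)=\ker N$ and $H^1(\cG)=\im N$. So $\cG$ contains exactly one cycle. Since $C$ is a general zero locus, $\pi_1(L^\circ)$ permutes the edges of $\cG$ transitively. Hence $\cG$ is a cycle, say with $m$ edges. Assume from now on that the monodromy is $3$-unipotent.

\emph{Curves.} Here $A_0$ has Kodaira type $I_m$, and the $j$-invariant has a pole of order $m$. The monodromy fixes a nonzero vector of $H^1(A,\FF_3)$, so $j$ lifts to a nonconstant rational map
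\[
\PP(V)\dashrightarrow X_1(3)\cong\PP^1
\]
to the modular curve. This map is given by two coprime forms, so it takes every value along some hypersurface. Choose the cusp at which $j$ has a triple pole. We obtain a discriminant as above for which $3$ divides $m$.

The $m$ nodes of $A_0$ form a general zero locus of dimension zero. All its discriminants have type $0$, so its monodromy group is generated by involutions. As $m\geq3$, the dihedral group of $\cG$ acts faithfully on the edges. The image of $\pi_1(L^\circ)$ in it is therefore transitive on the edges and generated by involutions. A group of rotations generated by involutions has order at most two, so this image contains a reflection. A reflection acts by $-1$ on $H^1(\cG)\subset H^1(A)$, a contradiction.

\emph{Surfaces.} On $H^2(A)=\Lambda^2H^1(A)$ we have $N\neq0$ and $N^2=0$, so the limit of $H^{2,0}$ has weight three. Equivalently, a generator $\omega$ of the direct image of the relative canonical sheaf has nonzero residue along some component $C'$ of $C$ (\cite{Ste}). The divisor of $\omega$ is supported on components of $A_0$ which do not contain $C'$. They do not meet $C'$, since there are no triple points. So the residue vanishes nowhere, and $C'$ has genus one.

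Let $\phi\in H^1(A)$ be Poincar\'e dual to the bundle of vanishing circles over $C'$. It spans $H^1(\cG)$. If $\alpha\in H^1(A_0)$ vanishes on $C'$, then $\alpha\wedge\phi=0$ on $A$, so $\alpha\in\QQ\phi$. Restriction therefore gives an isomorphism $\ker N/\im N\cong H^1(C')$. By (\ref{eqequiv}), the monodromy operators of $C$ preserving $C'$ form a $3$-unipotent group on $H^1(C')$. Lemma \ref{lemconn} now reduces us to the case of curves.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmfour}]
By Lemmas \ref{lemlevel} and \ref{lemnolevel}, $\Sigma$ is not abelian. The result follows from Lemma \ref{lembetti}.
\end{proof}

\section{The cases of dimension six and higher}\label{sechigh}

\begin{theorem}\label{thmhigh}
No general zero locus is hyper-K\"ahler of dimension at least six.
\end{theorem}

The following proposition lowers the dimension by two.

\begin{proposition}\label{propind}
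In Proposition \ref{prophk}, suppose that $n\geq3$, and take a discriminant of type $2$. Then $\Sigma$ is hyper-K\"ahler and $H=H^2(\Sigma)$.
\end{proposition}

\begin{proof}
We examine the discriminants of the model $(X_\xi,\cF_\xi)$. None has type $0$, and those of type at least $3$ act trivially on $H^2(\Sigma)$. For type $1$ and $\alpha\in H$, the class $\beta=N\alpha\in H$ satisfies $\beta^2=0$, as before. Polarizing (\ref{eqfuj}) then gives
\[
q(\beta)q(\gamma)+2(n-2)q(\beta,\gamma)^2=0\qquad(\gamma\in H),
\]
so $\beta=0$. Since $\sigma_\Sigma\in H\otimes\CC$, (Z2) shows that some discriminant of type $2$ acts nontrivially on $H$. Its $(-1)$-eigenspace in $H$ is nondegenerate for $q$, so it contains a class $\alpha$ with $\int_\Sigma\alpha^{2n-2}\neq0$.

Let $\widetilde\Sigma$ be the resolution of the corresponding singular fibre, as in Section \ref{ssmon}. It is a projective deformation of $\Sigma$, and its canonical bundle is trivial by Lemma \ref{lemvol}. The class $\alpha$ is a combination of disjoint exceptional divisors, so one of them has nonzero top self-intersection.

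By the decomposition theorem (\cite{Bea}), a finite \'etale cover $\Sigma'$ of $\widetilde\Sigma$ is a product of a torus and of simply connected Calabi--Yau and hyper-K\"ahler manifolds. Some connected component $E'$ of the preimage of our divisor still has nonzero top self-intersection. It is covered by rational curves on which it has degree $-2$, so $h^0(\cO(E'))=1$. Every line bundle on $\Sigma'$ is an exterior tensor product, so the irreducible divisor $E'$ is pulled back from one factor. Its top self-intersection is nonzero, so there is only one factor of positive dimension.

Since $\Sigma'$ contains rational curves and has a nonzero holomorphic $2$-form coming from $\widetilde\Sigma$, it is hyper-K\"ahler. All its holomorphic forms then come from $\widetilde\Sigma$. Thus $\chi(\cO_{\Sigma'})=\chi(\cO_{\widetilde\Sigma})\neq0$, and the cover is trivial. So $\widetilde\Sigma$ and $\Sigma$ are hyper-K\"ahler.

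We can now apply Proposition \ref{prophk} to $\Sigma$. On $H^2(\Sigma)$, the group $\Gamma_\Sigma$ is generated by the conjugates of reflections which move the symplectic form. As $H$ is stable and $H\otimes\CC$ contains this form, the roots of all these reflections lie in $H$. So $\Gamma_\Sigma$ acts trivially on $H^2(\Sigma)/H$. By (Z2), $H^2(\Sigma)$ is the sum of $H$ and the image of $H^2(X_\xi)$, and this image lies in $H$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thmhigh}]
By Proposition \ref{propind} and Theorem \ref{thmdeg}(ii), it suffices to exclude a sixfold $Y$. Then $\Sigma$ is a fourfold to which Theorem \ref{thmfour} applies. Put $x(\alpha)=-q(\alpha)/q(e)$, and write
\[
\int_Y\alpha^6=A\,x(\alpha)^3,\qquad\int_Yc_2\alpha^4=B\,x(\alpha)^2 .
\]
Here $A=-\int e^6\neq0$ and $B=\int c_2e^4$ are integers. Evaluate these identities at $\alpha+te$, with $\alpha\in H$ and $x=x(\alpha)$, and compare powers of $t$. Using (\ref{eqchern}) we find
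\begin{equation}\label{eqsix}
\begin{gathered}
\int_\Sigma\alpha^4=\frac{A}{10}x^2,\qquad
\int_\Sigma w\alpha^2=\frac{A}{10}x,\qquad
\int_\Sigma w^2=\frac A2,\\
\int_\Sigma c_2(\Sigma)\alpha^2=\frac{5B-3A}{30}x .
\end{gathered}
\end{equation}

\emph{Suppose $b_2(\Sigma)=23$.} Then $b_4(\Sigma)=276$, so $H^4(\Sigma)=S^2H$. Let $u_i$ be an $x$-orthonormal basis of $H\otimes\CC$, and put $\rho=\sum u_i^2$. The first formula of (\ref{eqsix}) gives
\[
\int_\Sigma\rho\alpha^2=\frac{25A}{30}x,\qquad\int_\Sigma\rho^2=\frac{23\cdot25A}{30}.
\]
The second formula then forces $w=\frac{3}{25}\rho$. So $\int_\Sigma w^2=\frac{69}{250}A$, which contradicts the third.

\emph{Suppose $b_2(\Sigma)=6$.} Equation (\ref{eqHS}) for $\Sigma$ reads
\[
(5B-3A)^2=2^4\cdot3\cdot5\cdot11^2\,A .
\]
So the $3$-adic valuation of $A$ is $2k+1$ for some $k\geq0$, and that of $B$ is $k+1$. By (H3), the polynomial $\frac{A}{720}x^3+\frac{B}{576}x^2+\dots+\int_Y\td^{1/2}$ has a triple root. Therefore
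\[
\int_Y(31c_2^3-44c_2c_4+16c_6)=967680\,\frac{(B/576)^3}{27\,(A/720)^2}=\frac{875\,B^3}{9\,A^2}.
\]
The left side is an integer, while the right side has $3$-adic valuation $-k-1$. This is a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
By Lemma \ref{lemconn}, we may assume that $Y$ is the whole zero locus. Now apply Theorems \ref{thmhigh} and \ref{thmfour}.
\end{proof}

\begin{remark}
The bound on the dimension fails for arbitrary globally generated bundles on rational manifolds. The Hilbert cube of a general quartic surface is the zero locus of a general section of the tautological bundle $\cO(4)^{[3]}$ on the smooth ninefold $(\PP^3)^{[3]}$.
\end{remark}

\end{document}
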